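\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tX}{\widetilde{X}}

\title{The Value of Competition in Delegated Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multi-agent delegated search, a principal who cannot make payments adopts one of the solutions that $k$ self-interested agents have privately found. With symmetric agents, the fraction of the first best that she can guarantee was known to lie between $1-O(\ln k/k)$ and $1-\Omega(1/k)$, and closing this gap was an open problem. We show that the fraction is exactly $k/(k+1)$. It is attained in dominant strategies by letting the agents who are passed over challenge the winner. With slight uncertainty about what the agents have found, and any penalty for an exposed lie, it is attained in all equilibria. Mechanisms that take a single proposal from each agent, which were thought to be optimal, lose a $(1+o(1))\ln k/k$ fraction.
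\end{abstract}

\section{Introduction}

In the model of delegated search \citep{KK18}, a {\em principal} needs a solution to a problem but cannot inspect the candidates herself. An {\em agent} inspects them for her, and he has his own preferences over which one is adopted. The principal cannot pay him. All she can do is commit to a rule that says what she will accept. Her performance is measured against the {\em first best}, the expected value of the best candidate, and the fraction of it that she can guarantee is called the {\em delegation gap}. With one agent this fraction is $1/2$.

A principal often has several agents to turn to, as when a funding agency solicits projects from several laboratories. \citet{HRS23} introduced this version of the problem. Extra agents do not help if one of them has all the valuable candidates, so the natural case is that of $k$ symmetric agents. For this case \citet{BD24} showed that the delegation gap is at least $1-O(\ln k/k)$ and at most $1-\Omega(1/k)$, and they left open whether the two bounds can be brought together.

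In this paper we show that the delegation gap is exactly $k/(k+1)$, for every $k$. A deterministic mechanism attains this fraction in dominant strategies. No mechanism improves on it in any equilibrium, even with randomization.

Our result on all equilibria draws on an idea of \citet{GHHS22} from Bayesian persuasion. If a receiver commits to deal with only one sender, then a sender who is passed over wants to match the chosen offer and improve on it, and a little uncertainty about the rivals makes this strictly profitable. The chosen sender is thus disciplined by those who are not chosen. Our mechanism exerts a similar pressure: the winner may pick any solution he likes, provided that no rival can top it. In persuasion a rival can always match the chosen offer, whereas here he has only the solutions that he happened to find. The main step in our analysis bounds the resulting loss by simulating a world in which the winner did not find anything exceptional.

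Our analysis has two further consequences. First, one more competitor is worth at least as much as full information. A principal who has $k+1$ agents and does not know the prior does as well as one who has $k$ agents and sees everything they find. Second, it matters how many solutions an agent may submit. Earlier work relied on the claim that one proposal per agent is without loss of generality. We show that this claim fails when agents are privately informed, and that the restriction multiplies the principal's worst-case loss by about $\ln k$.

\subsection{Motivating Examples}

In both examples an agent may have a {\em routine} project, worth 1 to the principal, and with a small probability $\eps$ he has a very valuable {\em breakthrough}. Agents care far more about getting their routine projects adopted. All figures are limits as $\eps$ and the agents' utility from a breakthrough tend to 0.

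\begin{example}\label{ex:two}
There are two agents. Independently, each has a routine project with probability $1/2$ and a breakthrough worth $1/(2\eps)$ with probability $\eps$. The first best is $3/4+1=7/4$.
\begin{itemize}
\item \textbf{One proposal each.} An agent who has both projects proposes the routine one whenever it has a real chance of being adopted. If routine projects are acceptable from neither agent, the principal gets $1$. If they are acceptable from one agent she gets $1/2+3/4$, and if from both she gets $3/4+1/2$. Her best payoff is $5/4$. The proof of Theorem~\ref{thm:single} shows that randomization does not change this.

\item \textbf{A list each.} Now each agent submits all of his projects. The agent with the best project wins, and he gets his favorite among those of his projects that top the rival's list. Ties go to agent 1. A routine project is again available to the principal with probability $3/4$. But agent 2 now withholds a breakthrough only if he has a routine project and agent 1 has none. The principal gets $\frac34+\frac12\cdot\frac12+\frac12\cdot\frac34=\frac{11}{8}$.
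\end{itemize}
\end{example}

With one proposal, agent 2 must choose his project before he knows whether he faces competition. With a list, he falls back on the breakthrough exactly when he does. The next example shows why some loss remains.

\begin{example}\label{ex:hard}
Each of $k$ agents always has a routine project, and with probability $\eps$ he has a breakthrough worth $1/\eps$. The first best is $k+1$. Suppose that an agent without a breakthrough gets his routine project adopted with probability $s$. An agent with a breakthrough can secure the same probability by hiding it, so the breakthrough is adopted with probability at most $1-s$. Each agent is therefore worth at most $s+(1-s)=1$ to the principal, and she gets at most $k$.
\end{example}

\subsection{Related Literature}

The theory of delegation goes back to \citet{H84}, and \citet{AV10} introduced the choice among privately known projects. \citet{KK18} connected it to prophet inequalities and obtained the factor $1/2$. Recent work treats a single agent who proposes a set of solutions, with guarantees of $1/2$ under matroid constraints and $29/70$ under downward-closed constraints \citep{ABHM26a,ABHM26b}. \citet{GS23} show that a single agent's proposing several projects can reduce the worst-case regret of a principal who randomizes.

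\citet{HRS23} study several agents, each making one proposal. When the agents know each other's solutions, they show that the principal gets at least the best solution of the second-best agent. They obtain ratios tending to 1 for particular families of distributions, and they discuss the prospects for a comparison in the style of \citet{BK96}. Theorem~\ref{thm:extra} gives such a comparison, for privately informed agents and all distributions.

The closest work is that of \citet{BD24}, whose model we use. They prove the two bounds quoted above, and they conclude that the benefit of having many agents is largely not due to competition. Both papers rely on a reduction of arbitrary mechanisms to single-proposal mechanisms (Theorem 4.11 of \citealp{HRS23}, as quoted by \citealp{BD24}). Example~\ref{ex:two} and Theorem~\ref{thm:single} show that this reduction does not hold for privately informed agents. The positive results of the two papers are unaffected. Indeed, we show that the order of the loss obtained by Bechtel and Dughmi is optimal among single-proposal mechanisms.

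The allocation rule that we use is not new. It is a form of the ``Myerson-type'' mechanisms that \citet{BD24} define, prove truthful, and suggest for future study. It is also a counterpart without money of the second-price and second-score auctions \citep{V61,Che93}. What is new is its guarantee, its worst-case optimality, and the analysis of all its equilibria. We choose the reserve by balancing a base value against the excess over it, as is usual for prophet inequalities \citep{SC84}.

Finally, \citet{GHHS22} prove that competing senders reveal everything the receiver needs, in all equilibria, once they are slightly uncertain about each other's preferences. Theorem~\ref{thm:all} follows the logic of their argument, with uncertainty about the rivals' solutions in place of uncertainty about their preferences.

\section{Model}

There are a principal and $k$ agents. There are also finitely many {\em elements}, numbered $1,2,\ldots$, each owned by one agent. Element $e$ has a set $\Omega_e$ of possible {\em outcomes}, and these sets are disjoint. The realized outcomes $\omega_e\in\Omega_e$ are drawn independently from commonly known distributions. An outcome $\omega$ is worth $x(\omega)\geq0$ to the principal and $y(\omega)\geq 0$ to its owner, and the two values may be related in any way. Each agent privately observes the realized outcomes of his elements, and we say that he {\em holds} them.

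Write $X_e=x(\omega_e)$. Let $M_i$ be the largest $X_e$ among the elements of agent $i$, and let $M=\max_iM_i$. The first best is $\OPT=E[M]$, and we assume $0<\OPT<\infty$. The agents are {\em symmetric} if the elements of any two of them can be matched so that matched elements have the same distribution of $(x,y)$.

The principal commits to a {\em mechanism}. Each agent then sends a message, and the mechanism selects one outcome or none, possibly at random. Only the selected outcome is verified. If it is realized, the principal gets $x$, its owner gets $y$, and the other agents get 0. If it is not realized, its owner gets $-\kappa$ and everyone else gets 0. If nothing is selected, all get 0. Here $\kappa\geq0$ is a fixed penalty for an exposed lie. The model of \citet{BD24} has $\kappa=0$, and only Theorem~\ref{thm:all} requires $\kappa>0$. We denote the principal's payoff by $V$.

\begin{definition}
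The {\em delegation gap} $\Gamma_k$ is the infimum, over instances with $k$ symmetric agents, of the supremum of $E[V]/\OPT$ over mechanisms and their Bayes--Nash equilibria.\footnote{Bechtel and Dughmi also let agents resolve indifference in the principal's favor. We use no such convention. Our guarantees hold in dominant strategies, and our impossibility results hold in all equilibria.}
\end{definition}

We next describe the mechanism. Fix a {\em reserve} $\tau\geq0$, and call an outcome {\em eligible} if $x(\omega)>\tau$. Say that $\omega\in\Omega_e$ {\em beats} $\omega'\in\Omega_{e'}$ if $x(\omega)>x(\omega')$, or if the values are equal and $e<e'$. This relation is transitive, and of two outcomes of different elements exactly one beats the other.

\begin{definition}
In the {\em challenge mechanism} with reserve $\tau$, each agent submits a finite ordered list of distinct eligible outcomes of his elements, which need not be realized. If all lists are empty, nothing is selected. Otherwise exactly one agent, the {\em winner}, has listed an outcome that beats all outcomes listed by the others. The first such outcome on his list is selected.
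\end{definition}

An agent is {\em truthful} if he lists exactly the eligible outcomes that he holds, in decreasing order of $y$.

The following assumption is used only for the statement about all equilibria. Its main part says that no agent can be sure that a rival has found anything.

\begin{assumption}\label{as:unc}
For every element $e$, the set $\Omega_e$ is finite and $P(X_e=0)>0$. Moreover, $y(\omega)>0$ whenever $x(\omega)>0$, and $\kappa>0$.
\end{assumption}

The probabilities $P(X_e=0)$ and the penalty $\kappa$ may be arbitrarily small, but each plays a role. If $\kappa=0$, an agent who holds nothing can block his rivals with a false list at no cost. To see the role of uncertainty, suppose that each of two agents surely holds one outcome worth 5 and one worth 2, and prefers the second. Let $\tau<2$ and let agent 1 win ties. It is then an equilibrium for agent 1 to be truthful and for agent 2, who cannot win, to submit an empty list. The principal gets only 2.

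\section{The Delegation Gap}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $k\geq1$, the delegation gap is $\Gamma_k=k/(k+1)$. More precisely:
\begin{enumerate}
\item[(a)] With $k$ symmetric agents, let $\tau$ solve $k\tau=E[(M-\tau)^+]$. In the challenge mechanism with reserve $\tau$, truthfulness is a weakly dominant strategy and yields $E[V]\geq\frac{k}{k+1}\OPT$.
\item[(b)] For every $\eta>0$ there is an instance with $k$ symmetric agents and identically distributed elements in which every equilibrium of every mechanism has $E[V]\leq\left(\frac{k}{k+1}+\eta\right)\OPT$.
\end{enumerate}
\end{theorem}

With reserve 0 the mechanism does not depend on the prior, and one more agent makes up for its entire loss.

\begin{theorem}\label{thm:extra}
With $k+1$ symmetric agents, truthful play of the challenge mechanism with reserve 0 satisfies
$$P(V>t)\geq P\left(\max\{M_1,\ldots,M_k\}>t\right)\qquad\text{for all }t\geq0.$$
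In particular, the principal gets at least the first best for $k$ agents.
\end{theorem}

Under slight uncertainty, the principal need not rely on the agents' choosing the truthful equilibrium.

\begin{theorem}\label{thm:all}
Under Assumption~\ref{as:unc}, the guarantees of Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:extra} hold in every Bayes--Nash equilibrium, pure or mixed.
\end{theorem}

The idea behind the guarantees is easiest to see at a fixed level $t$. If two agents hold outcomes above $t$, the challenge forces the winner to deliver more than $t$. So the principal can miss the level only when a single agent is above it. Even then, that agent needs another outcome, worth at most $t$, that tops all of his rivals. Now redraw his outcomes above $t$, conditionally on their being at most $t$. In this simulated world he looks like any other agent, and yet he must still have the best outcome, which happens with probability $1/k$. The reserve shrinks this probability by the factor $P(M>\tau)$, and the right reserve turns $1-1/k$ into $k/(k+1)$.

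\subsection{Preliminary Lemmas}

None of the lemmas assumes symmetry. We first isolate the one property of play that the analysis needs.

\begin{definition}
A strategy profile in the challenge mechanism is {\em competitive} if the following holds with probability 1. Whenever $M>\tau$, an outcome is selected, it is realized, and it beats every outcome held by the agents other than its owner.
\end{definition}

\begin{lemma}\label{lem:truth}
The truthful list maximizes an agent's payoff against every profile of the other lists. The truthful profile is competitive.
\end{lemma}

\begin{proof}
Fix the other lists. Let $S$ be the set of eligible outcomes that the agent holds and that beat everything on those lists. Whatever he submits, his payoff is $0$, $-\kappa$, or $y(\omega)$ for some $\omega\in S$. The truthful list gives him $\max_{\omega\in S}y(\omega)$ if $S$ is nonempty, and 0 otherwise.

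If all agents are truthful and $M>\tau$, then a realized eligible outcome is selected. It beats the rivals' eligible outcomes because they are listed, and it beats their other outcomes because those are worth at most $\tau$.
\end{proof}

The next lemma constructs the simulated world.

\begin{lemma}\label{lem:sim}
For every $t\geq0$ there are random variables $\tX_e\leq \min\{X_e,t\}$ such that $\tX_e=X_e$ whenever $X_e\leq t$, and the vector $(\tX_e)_e$ is independent of the set $\{e:X_e>t\}$.
\end{lemma}

\begin{proof}
If $P(X_e\leq t)=0$, set $\tX_e=0$. Otherwise set $\tX_e=X_e$ when $X_e\leq t$, and when $X_e>t$ let $\tX_e$ be a fresh draw from the distribution of $X_e$ conditional on $X_e\leq t$. In both cases the distribution of $\tX_e$ does not depend on whether $X_e>t$. The pairs $(\tX_e,\mathbf 1\{X_e>t\})$ are independent across elements, and the claim follows.
\end{proof}

Let $H_t=\{i:M_i>t\}$ be the set of agents above level $t$, and let $d_i(t)=P(H_t=\{i\})$ be the probability that agent $i$ is alone there.

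\begin{lemma}\label{lem:key}
In a competitive profile, for every $t\geq\tau$,
$$P(V>t)\;\geq\;P(M>t)-P(M>\tau)\cdot\max_id_i(t).$$
\end{lemma}

In words, the principal loses only what a single agent has exclusively, and she loses it only to the extent that eligible outcomes are likely.

\begin{proof}
Take $(\tX_e)_e$ from Lemma~\ref{lem:sim}. Consider the element with the largest $\tX_e$, with ties going to the lower number. Let $T$ be its owner if its simulated value exceeds $\tau$, and let $T=0$ otherwise. Then $T$ is independent of $H_t$. Since $\tX_e\leq X_e$ for all $e$, we have $P(T\neq0)\leq P(M>\tau)$.

Suppose that $V\leq t<M$. Then the realized outcome of some element $e$ of some agent $w$ is selected, with $\tau<X_e\leq t$, and it beats every outcome held by the other agents. All of their outcomes are therefore worth at most $t$, and so $H_t=\{w\}$. The simulation changes neither their values nor $X_e$. Hence $e$ still comes before all of their elements in the simulated order, and $T=w$. It follows that
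$$P(V\leq t<M)\leq\sum_iP(H_t=\{i\},\,T=i)=\sum_id_i(t)P(T=i)\leq P(M>\tau)\max_id_i(t).$$
Subtracting this from $P(M>t)$ proves the lemma.
\end{proof}

We now choose the reserve. The result also covers asymmetric agents, as long as none of them is too often the only one above a level.

\begin{proposition}\label{prop:gamma}
Let $\gamma\in(0,1]$ satisfy $d_i(t)\leq\gamma P(M>t)$ for all $i$ and all $t\geq0$. The equation $\tau=\gamma E[(M-\tau)^+]$ has a unique solution, and with this reserve every competitive profile has $E[V]\geq\OPT/(1+\gamma)$.
\end{proposition}

\begin{proof}
The right side of the equation is continuous and nonincreasing in $\tau$, and it is positive at 0, so there is a unique solution. Write $q=P(M>\tau)$ and $R=E[(M-\tau)^+]=\int_\tau^\infty P(M>t)\,dt$. For $t<\tau$ we have $P(V>t)\geq q$, because $V>\tau$ whenever $M>\tau$. For $t\geq\tau$, Lemma~\ref{lem:key} gives $P(V>t)\geq(1-\gamma q)P(M>t)$. Integrating over $t$,
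\begin{equation}\label{eq:balance}
E[V]\geq\tau q+(1-\gamma q)R=R.
\end{equation}
On the other hand, $\OPT\leq\tau+R=(1+\gamma)R$.
\end{proof}

The choice $\gamma=1$ is always valid, and it recovers the known factor $1/2$.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:extra}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For part (a), note that the events $\{H_t=\{i\}\}$ are disjoint and are contained in $\{M>t\}$. By symmetry they are equally likely, so $d_i(t)\leq P(M>t)/k$. Now apply Lemma~\ref{lem:truth}, and Proposition~\ref{prop:gamma} with $\gamma=1/k$.

For part (b) we adapt Example~\ref{ex:hard} to identically distributed elements. Fix $m\geq2$, a small $\eps>0$ and a large $Y$. Set $a=m/(m-1)$ and $\delta=(1+\kappa)/Y$. Each agent has $m$ elements. With probability $1-\eps$ an element has a routine outcome, with $(x,y)=(1,Y)$. With probability $\eps$ it has a breakthrough, with $(x,y)=(a/(m\eps),1)$.

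Fix a mechanism, an equilibrium, and an agent. For each of his elements $e$, let $s_e$ be the probability that the routine outcome of $e$ is selected, given that he holds only routine outcomes. Let $s=\sum_es_e$. He holds a breakthrough with probability at most $m\eps$, so his routine outcomes contribute at most $s+m\eps$ to $E[V]$.

Suppose now that $e$ is his only breakthrough. The other agents' messages are independent of what he holds. By behaving as if all of his outcomes were routine, he therefore gets at least $Y(s-s_e)-\kappa$. Let $c$ be the probability that, in equilibrium, one of the routine outcomes that he holds is selected. His equilibrium payoff is at most $Yc+1$, and so $c\geq s-s_e-\delta$. The breakthrough is thus selected with probability at most $1-s+s_e+\delta$.

Given that $e$ is a breakthrough, he holds a second one with probability at most $m\eps$. His breakthroughs therefore contribute at most
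$$\frac am\sum_e\left(1-s+s_e+\delta+m\eps\right)=a(1+\delta+m\eps)-s.$$
Adding the two contributions and summing over the agents,
\begin{equation}\label{eq:upper}
E[V]\leq k\left(a(1+\delta+m\eps)+m\eps\right).
\end{equation}
This bound does not depend on the mechanism or on the equilibrium, and it tends to $ka$ as $\eps\to0$ and $Y\to\infty$. At the same time,
$$\OPT=(1-\eps)^{km}+\left(1-(1-\eps)^{km}\right)\frac{a}{m\eps}\;\longrightarrow\;1+ka.$$
Finally, $ka/(1+ka)\to k/(k+1)$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
By symmetry, $\max_id_i(t)=d_{k+1}(t)$. Lemmas~\ref{lem:truth} and~\ref{lem:key} give $P(V>t)\geq P(M>t)-d_{k+1}(t)$. The right side is the probability that one of the first $k$ agents is above $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The two guarantees used only that play is competitive. It therefore suffices to show that, for every reserve, every equilibrium is competitive.

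Fix an equilibrium. There are finitely many types and lists. Call a combination of types and lists {\em possible} if it has positive probability. By independence, possible type--list pairs of different agents combine into a possible profile.

By Lemma~\ref{lem:truth}, no list does better than the truthful one against any profile. An equilibrium list does as well as the truthful one in expectation, so it must do as well against every possible profile of the others. Since $\kappa>0$, and $y>0$ on eligible outcomes, two properties hold in every possible profile:
\begin{itemize}
\item[(i)] An outcome that is not realized is never selected.
\item[(ii)] An agent who holds an eligible outcome that beats everything listed by the others is the winner.
\end{itemize}

First, an agent who holds no eligible outcome submits an empty list. Otherwise, by Assumption~\ref{as:unc}, there would be a possible profile in which nobody holds an eligible outcome and some list is nonempty. That would violate (i). In particular, the empty list is possible for every agent.

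Next, apply (i) and (ii) to profiles in which all other lists are empty. An agent who holds an eligible outcome must submit a nonempty list. If he holds exactly one, his list must contain it. Hence a realized outcome is selected whenever $M>\tau$.

It remains to show that no rival can top the selected outcome. Suppose that in some possible profile an outcome $\omega$ of agent $w$ is selected, while an agent $j\neq w$ holds an outcome $\beta$ that beats $\omega$. Then $\beta$ is eligible. Let $L_j$ be the list of agent $j$ in this profile.

By Assumption~\ref{as:unc}, it is possible that $\omega$ is the only eligible outcome that $w$ holds. Let $L_w^*$ be a list that he then submits with positive probability. Define $L^*_j$ in the same way for agent $j$ and the outcome $\beta$. By the previous step, $\omega\in L_w^*$ and $\beta\in L_j^*$.

Consider the possible profile in which these two types submit $L_w^*$ and $L_j^*$, and all other lists are empty. By (i), the selected outcome is $\omega$ or $\beta$. It is not $\omega$, because $\beta$ is listed and beats it. So $\beta$ is selected, and therefore $\beta$ beats everything on $L_w^*$.

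Now give agent $j$ his original type and the list $L_j$, still against $L_w^*$ and empty lists. This profile is also possible. He holds $\beta$, so by (ii) he is the winner. Hence $L_j$ contains an outcome that beats everything on $L_w^*$, including $\omega$. But then $\omega$ cannot be selected when $j$ submits $L_j$, which is a contradiction.
\end{proof}

\section{Single-Proposal Mechanisms}

A mechanism is {\em single-proposal} if each agent's message is one outcome of his elements or silence, and only a proposed outcome can be selected. The selection rule may be arbitrary and randomized. A special case is a {\em threshold mechanism}, in which each agent has a weak or strict threshold on $x$, and the best proposal that meets its threshold is selected. An outcome that meets its owner's threshold is {\em acceptable}.

Let $W$ be the solution of $We^W=k$, so that $W=\ln k-\ln\ln k+o(1)$. The next theorem shows that the worst-case loss of single-proposal mechanisms is $W/k$, up to an error of order $\ln^2k/k^2$.

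\begin{theorem}\label{thm:single}
Let $k\geq2$.
\begin{enumerate}
\item[(a)] There is an instance with $k$ symmetric agents in which every equilibrium of every single-proposal mechanism has
$$E[V]\leq\left(1-\frac Wk+\frac{2W\ln k+1}{k^2}\right)\OPT.$$
\item[(b)] In every instance with $k$ symmetric agents, some deterministic threshold mechanism has $E[V]\geq(1-W/k)\OPT$ whenever each agent proposes an acceptable outcome that he holds, and is silent if he has none.\footnote{If the sets $\Omega_e$ are finite, an equilibrium of this form exists. Take an equilibrium of the finite game in which only these messages are allowed. Every other message yields at most 0.}
\end{enumerate}
\end{theorem}

The new content is part (a). Part (b) is essentially the threshold argument of \citet{BD24}, and we include it to match the constant. It uses a special case of the inequality of \citet{BK85}.

\begin{lemma}\label{lem:two}
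Let $Z_1,\ldots,Z_n$ be independent real random variables, and let $U$ be a half-line that contains $(t,\infty)$. Then
$$P\left(\text{some }Z_e>t,\text{ and at least two }Z_e\text{ lie in }U\right)\leq P(\text{some }Z_e>t)\cdot P(\text{some }Z_e\in U).$$
\end{lemma}

\begin{proof}
Condition on the first index $e$ with $Z_e>t$. The other variables remain independent. The later ones keep their distributions. The earlier ones are conditioned to be at most $t$, which can only lower their probability of lying in $U$. So the conditional probability that one of the others lies in $U$ is at most $P(\text{some }Z_e\in U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
For part (a) we generalize Example~\ref{ex:two}. Each agent has two elements. The first has a routine outcome with $(x,y)=(1,1)$ with probability $p$. The second has a breakthrough with $(x,y)=(A/(k\eps),\delta)$ with probability $\eps$. Otherwise an element has $(x,y)=(0,0)$. As $\eps\to0$, the first best tends to $\OPT_0=A+1-(1-p)^k$.

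Fix a mechanism and an equilibrium. Let $\sigma_i$ be the probability that the routine outcome of agent $i$ is selected if he proposes it. By independence, this does not depend on what he holds. Let $J=\{i:\sigma_i>\delta\}$ and $j=|J|$.

An agent in $J$ who holds the routine outcome proposes it, since any other message yields at most $\delta$. So breakthroughs contribute at most $A(1-pj/k)$ to $E[V]$. Routine outcomes contribute at most $1-(1-p)^j$ from the agents in $J$, and at most $k\delta$ from the others. Hence
\begin{equation}\label{eq:single}
E[V]\leq A\left(1-\frac{pj}k\right)+1-(1-p)^j+k\delta.
\end{equation}
For $k=2$, $p=1/2$ and $A=1$, this is the bound $5/4$ of Example~\ref{ex:two}.

Now take $A=W$ and $p=2\ln k/k\in(0,1)$, so that $A/k=e^{-W}$ and $(1-p)^k\leq k^{-2}$. Let $\lambda=-j\ln(1-p)$. Then $(1-p)^j=e^{-\lambda}$ and $pj\geq(1-p)\lambda$. The function $e^{-W}\lambda+e^{-\lambda}$ is minimized at $\lambda=W$, and so
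$$\frac{Apj}{k}+(1-p)^j\geq(1-p)\left(e^{-W}\lambda+e^{-\lambda}\right)\geq(1-p)(1+W)\frac Wk.$$
Thus \eqref{eq:single} gives $E[V]\leq\OPT_0-\Delta+k\delta$, where $\Delta=(1-p)(1+W)W/k-k^{-2}$. Note that
$$1-\frac{\Delta}{1+W}=1-\frac Wk+\frac{2W\ln k}{k^2}+\frac1{(1+W)k^2},$$
which is strictly smaller than the claimed ratio. If $\Delta\leq0$, the claimed ratio exceeds 1 and there is nothing to prove. If $\Delta>0$, then $1-\Delta/\OPT_0\leq1-\Delta/(1+W)$, and the claim holds for small enough $\eps$ and $\delta$.

For part (b), let $u=W/k=e^{-W}$, and let $\tau$ be the smallest $t\geq0$ with $P(M_1>t)\leq u$. If $\tau=0$, give every agent the strict threshold 0. If $\tau>0$, then $P(M_1>\tau)\leq u\leq P(M_1\geq\tau)$. In this case make each agent's threshold $\tau$ weak or strict by an independent coin, chosen so that he holds an acceptable outcome with probability exactly $u$.

Let $Z$ be the principal's payoff if every agent proposes his least valuable acceptable outcome, so that $V\geq Z$. For $t<\tau$,
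$$P(Z>t)=1-(1-u)^k\geq1-e^{-W}=1-u.$$
For $t\geq\tau$, condition on the first agent with $M_i>t$. By Lemma~\ref{lem:two}, averaged over his coin, he holds a second acceptable outcome with probability at most $u$. If he does not, then $Z>t$. So $P(Z>t)\geq(1-u)P(M>t)$ for all $t\geq0$, and $E[Z]\geq(1-u)\OPT$. Some realization of the coins does at least as well as this average.
\end{proof}

\section{Discussion and Summary}

With $k$ symmetric agents, delegation costs the principal at most a $1/(k+1)$ fraction of the first best, and this bound is exact. If each agent may make only one proposal, the worst-case cost is about $\ln k/k$. The question of \citet{BD24} thus has different answers for the two classes of mechanisms.

The difference comes from competition. An agent who makes one proposal responds to the distribution of his rivals' offers. If he cares enough about his favorite solution, any chance of winning with it is enough. In the challenge mechanism he responds to what his rivals actually found, and their outcomes act as a threshold that rises only when the principal can afford it. As in \citet{GHHS22}, slight uncertainty is what keeps the eventual losers competing in every equilibrium.

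The appendices give exact ratios for two variants, one with randomly assigned elements and one with several winners. We do not treat correlated elements, or constraints under which several outcomes of the same agent can be adopted.

\appendix
\begin{center}\Large\textbf{Appendix}\end{center}

\section{Randomly Assigned Elements}

In the {\em shuffled} model of \citet{BD24}, the elements are arbitrary, and each is given to a uniformly random agent, independently of everything else. An agent sees only his own elements, and the principal does not see the assignment. We take $\kappa=0$, as they do. They prove a guarantee of $1-O(\ln k/k)$ for this model as well.

\begin{theorem}
The delegation gap in the shuffled model is $k/(k+1)$.
\end{theorem}

\begin{proof}
Use the challenge mechanism with $k\tau=R$, where $R=E[(M-\tau)^+]$. An agent may now list outcomes of any element, and remaining ties are broken by agent number. When the others are truthful, an agent gains nothing from listing an element that is not his. So the argument of Lemma~\ref{lem:truth} shows that the truthful profile is an equilibrium, and it is competitive.

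Order the realized outcomes by the relation ``beats'', and suppose that the first is eligible. It is then selected unless the second is also eligible and has the same owner. Whatever the values are, the two have the same owner with probability $1/k$. By Lemma~\ref{lem:two}, for $t\geq\tau$,
$$P(V\leq t<M)\leq\tfrac1k\,P(M>\tau)\,P(M>t).$$
The computation \eqref{eq:balance} with $\gamma=1/k$ now gives $E[V]\geq R\geq\frac k{k+1}\OPT$.

For the upper bound, take one element that always has a routine outcome with $(x,y)=(1,1)$. Add $m$ elements, each of which has a breakthrough with $(x,y)=(k/(m\eps),\delta)$ with probability $\eps$, and has $(x,y)=(0,0)$ otherwise. Then $\OPT\to k+1$ as $\eps\to0$.

Fix a mechanism and an equilibrium. Condition on the owner of the routine element and on the set $D$ of his other elements. Let $s$ be the probability that the routine outcome is selected when he holds no breakthrough. When he holds exactly one, he can secure $s$ by behaving as if he held none. That breakthrough is therefore selected with probability at most $1-s+\delta$. He holds a breakthrough, or a further one besides a given one, with probability at most $m\eps$. The principal's conditional expected payoff is thus at most
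$$(s+m\eps)+k(1+\delta+m\eps)-s\,\frac{k|D|}m\;\leq\;k(1+\delta+m\eps)+m\eps+\left|1-\frac{k|D|}m\right|.$$
Since $|D|$ is binomial with parameters $m$ and $1/k$, the last term has expectation at most $\sqrt{k/m}$. Let $\eps,\delta\to0$, and then let $m\to\infty$.
\end{proof}

\section{Several Winners}

Suppose that the principal may select outcomes from several agents, at most one from each. The selected agents must form an independent set of a matroid with rank function $\rho$ and rank $r\geq1$. Her payoff is the sum of the values of the selected outcomes. A selected outcome that is not realized is worth 0 to her and $-\kappa$ to its owner, and it does not affect the others. The first best is now $\OPT=\int_0^\infty E[\rho(H_t)]\,dt$.

We assume that the agents are symmetric, and that any agent can be mapped to any other by an automorphism of the matroid. The leading example is the constraint that at most $r$ of the $k$ agents are selected.

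\begin{theorem}
In this model the delegation gap is $k/(k+r)$, and it is attained by a deterministic mechanism in dominant strategies.
\end{theorem}

\begin{proof}
Let $\tau$ solve $k\tau=R$, where $R=\int_\tau^\infty E[\rho(H_t)]\,dt$. Agents submit lists as before. An outcome $\omega$ of agent $i$ {\em clears} if $i$ is not in the span of the other agents who listed an outcome that beats $\omega$. The first clearing outcome on each list is selected.

The selected agents are exactly those chosen by the greedy algorithm when each agent is ranked by his best listed outcome, so they form an independent set. Whether an outcome clears does not depend on its owner's list. Truthfulness is therefore weakly dominant, as in Lemma~\ref{lem:truth}.

Assume truthful play and fix $t\geq\tau$. The greedy algorithm chooses $\rho(H_t)$ members of $H_t$. Let $B$ be the set it would choose if the values were those of Lemma~\ref{lem:sim}. Then $B$ is independent of $H_t$, and $E|B|\leq\nu$, where $\nu=E[\rho(H_\tau)]$.

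Suppose that an agent $i\in H_t$ is selected with an outcome $\omega$ worth at most $t$. Let $S$ be the set of other agents who listed an outcome that beats $\omega$. Then $i$ is not in the span of $S$, and $S\supseteq H_t\setminus\{i\}$. So $i$ belongs to every basis of $H_t$. The simulation leaves the value of $\omega$ unchanged and raises no value. Hence every agent ranked above $i$ in the simulated world is in $S$, and so $i\in B$.

At most $\rho(H_t)$ agents belong to every basis of $H_t$. By symmetry, a given agent does so with probability at most $E[\rho(H_t)]/k$. Since $B$ is independent of $H_t$, the expected number of selected outcomes worth more than $t$ is at least $(1-\nu/k)E[\rho(H_t)]$. Moreover, $\nu$ outcomes are selected in expectation, and each is worth more than $\tau$. Therefore
$$E[V]\geq\tau\nu+(1-\nu/k)R=R,\qquad\text{while}\qquad\OPT\leq r\tau+R=(1+r/k)R.$$

For the upper bound, use the instance from the proof of Theorem~\ref{thm:main}(b). The bound \eqref{eq:upper} was proved agent by agent, and it used only that at most one outcome of each agent is selected. So it still holds. The first best now tends to $ka+r$, and $ka/(ka+r)\to k/(k+r)$ as $m\to\infty$.
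\end{proof}

\end{document}
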